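\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem*{ThmA}{Theorem A}
\newtheorem*{ThmB}{Theorem B}
\newtheorem*{ThmC}{Theorem C}
\numberwithin{equation}{section}

\def\irr#1{{\rm Irr}(#1)}
\def\cent#1#2{{\bf C}_{#1}(#2)}
\def\norm#1#2{{\bf N}_{#1}(#2)}
\def\zent#1{{\bf Z}(#1)}
\def\aut#1{{\rm Aut}(#1)}
\def\nor{\trianglelefteq}
\def\E{\mathcal{E}}
\def\F{\mathbb{F}}

\begin{document}

\title{Carter subgroups and characters of arbitrary finite groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $C$ be a Carter subgroup of a normal subgroup $N$ of a finite group $G$. We prove that $k(G)\geq k({\bf N}_G(C)/C')$, with equality only when $N$ is abelian. The case $N=G$ answers a question of G. Navarro, and the characters that we produce share a restriction property of I. M. Isaacs' head characters of solvable groups. We also locate the head characters in the character table when the group has $p$-length at most one for all $p$, or has abelian Carter subgroups.
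\end{abstract}

\maketitle

\section{Introduction}

Throughout, groups are finite, and $k(G)$ is the number of conjugacy classes of $G$. A Carter subgroup is a nilpotent subgroup that equals its own normalizer. For a solvable group $G$ with Carter subgroup $C$, I. M. Isaacs \cite{I22} singled out $|C:C'|$ irreducible characters of $G$, the \textit{head characters}. Thus $|C:C'|\leq k(G)$. G. Navarro \cite{N22} recognized this result as the McKay theorem for the formation of nilpotent groups, and showed that equality forces $G$ to be abelian. M. J. Felipe, I. Gilabert and L. Sanus \cite{FGS} then studied how head characters restrict to a normal subgroup $N$. There is exactly one $C$-invariant constituent, and it extends to $NC$.

Many nonsolvable groups also have Carter subgroups, and these are conjugate by a theorem of E. P. Vdovin \cite{V}. At the end of \cite{N25}, Navarro asks whether the inequality and its equality case hold for all such groups. We prove that they do.

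\begin{ThmA} Let $G$ be a finite group with a Carter subgroup $C$.
\begin{enumerate}
\item[(a)] We have $|C:C'|\leq k(G)$, with equality if and only if $G$ is abelian.
\item[(b)] Let $N_1\leq\cdots\leq N_r$ be normal subgroups of $G$. At least $|C:C'|$ characters $\chi\in\irr G$ have the following property: for every $i$, the restriction $\chi_{N_i}$ has a unique $C$-invariant irreducible constituent, and this constituent extends to $N_iC$.
\end{enumerate}
\end{ThmA}

Part (a) is a special case of our second result.

\begin{ThmB} Let $N$ be a normal subgroup of a finite group $G$, and let $C$ be a Carter subgroup of $N$. Then
$$k(G)\geq k(\norm GC/C'),$$
with equality if and only if $N$ is abelian.
\end{ThmB}

For solvable $N$, Theorem B was recently proved by A. Arranz \cite{A}. Our proof does not use that case. It depends on the classification of finite simple groups, mainly through Vdovin's work and through the strong form of the McKay theorem due to M. Cabanes and B. Sp\"ath \cite{CS} and D. Rossi \cite{R}. The reduction to simple groups follows the pattern introduced in \cite{IMN}.

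Why is the McKay theorem not enough? A Carter subgroup need not contain a Sylow subgroup of a composition factor. Even when it normalizes one, some of its linear characters may correspond to nonlinear characters of that Sylow subgroup, and McKay bijections do not reach these. This happens for triality, for the Ree groups, and for several families in characteristic $2$. In those cases we find the missing characters by Shintani descent and Deligne--Lusztig theory.

We then return to solvable groups. It is asked in \cite{FGS} and \cite{N25} whether the character table determines the head characters. E. Hou \cite{Hou} showed that they are not characterized by having no zeros on $C$, even when $C$ is abelian. We give a partial answer.

\begin{ThmC} Let $G$ and $G^*$ be solvable groups with Carter subgroups $C$ and $C^*$. Assume that, for every prime $p$, either $G$ has $p$-length at most $1$, or both $C$ and $C^*$ have abelian Sylow $p$-subgroups. Then every isomorphism between the character tables of $G$ and $G^*$ maps head characters onto head characters. In particular, if there is such an isomorphism, then $|C:C'|=|C^*:(C^*)'|$.
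\end{ThmC}

Two questions are left open. We have not been able to remove the hypothesis of Theorem C. Also, for nonsolvable $G$ there can be more than $|C:C'|$ characters as in Theorem A(b), and we do not select a canonical subset of that size.

\section{Some properties of Carter subgroups}

We use two theorems of Vdovin. The first is the main result of \cite{V}.

\begin{thm}\label{conj}
Any two Carter subgroups of a finite group are conjugate.
\end{thm}

The second is a coarse form of his classification of Carter subgroups in almost simple groups \cite[Tables 7--10]{V}. We derive the finer information that we need in Section 5.

\begin{thm}\label{class}
Let $S$ be a nonabelian simple group, and let $K\leq\aut S$ be a Carter subgroup of $SK$. Then one of the following holds.
\begin{enumerate}
\item[(a)] $K$ contains a Sylow $2$-subgroup of $S$.
\item[(b)] $S$ is of Lie type in characteristic $2$, and $K$ normalizes a Sylow $2$-subgroup of $S$.
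\item[(c)] $S$ is ${\rm PSL}_2(3^t)$ or ${}^2G_2(3^t)$ with $t>1$ odd, and $K$ normalizes a Sylow $3$-subgroup of $S$.
\item[(d)] $S={\rm P}\Omega_8^+(q)$ with $q$ odd, and some element of $K$ induces a symmetry of order $3$ of the Dynkin diagram.
\end{enumerate}
\end{thm}

Here the groups $A_6$, $G_2(2)'$ and ${}^2F_4(2)'$ belong to case (a). The next lemma collects standard consequences of Theorem \ref{conj}.

\begin{lemma}\label{basics}
Let $C$ be a Carter subgroup of $N\nor G$, and let $H=\norm GC$.
\begin{enumerate}
\item[(a)] If $C\leq U\leq N$, then $\norm GU\leq UH$. In particular, $G=NH$ and $\norm NU=U$.
\item[(b)] If $M\leq N$ is normal in $G$, then $CM/M$ is a Carter subgroup of $N/M$, and its normalizer in $G/M$ is $HM/M$.
\item[(c)] In a transitive $G$-set, any two points fixed by $C$ are $H$-conjugate.
\item[(d)] Two elements of $\zent C$ that are conjugate in $N$ are equal.
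\item[(e)] If $N=LC$ with $L\nor G$, and $C$ normalizes a Sylow subgroup $Q$ of $L$, then so does $H$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) is the Frattini argument, and (b) follows from it. If $C$ fixes $\omega$ and $\omega^g$, then $C$ and $C^g$ are Carter subgroups of the stabilizer of $\omega^g$ in $N$. Hence $gx\in H$ for some $x$ in that stabilizer. This gives (c), and (d) is the case of $N$ acting on one of its classes.

For (e), let $X=\norm GQ$. Then $G=LX$, and $X=(X\cap L)\norm XC$ by (a). So $G=L\norm XC$ and $H=(H\cap L)\norm XC$. Since $H\cap L\leq C$, we get $H\leq X$.
\end{proof}

\begin{lemma}\label{coprime}
Let $C$ be a Carter subgroup of $N$, let $s$ be a prime, and let $A$ be the Hall $s'$-subgroup of $C$. Let $R$ be an $s$-subgroup of $N$ normalized by $C$, and put $R^\circ=[R,A]R'$. Then
$$C\cap R=\cent RA,\qquad R=R^\circ(C\cap R),\qquad C\cap R^\circ=C\cap R'.$$
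\end{lemma}

\begin{proof}
The group $\cent RAC$ is nilpotent, so it equals $C$. This gives the first equality. The others follow from $R/R'=[R/R',A]\times\cent{R/R'}A$.
\end{proof}

\section{Extensions of irreducible characters}

Let $L\leq N$ be normal subgroups of $G$. We write $\E(G,N,L)$ for the set of $\chi\in\irr G$ such that the irreducible constituents of $\chi_N$ restrict irreducibly to $L$. If $\Delta$ is a set of irreducible characters of a normal subgroup of $G$, then $\E(G,N,L\mid\Delta)$ consists of those members of $\E(G,N,L)$ that lie over some member of $\Delta$. Note that $\E(G,N,N)=\irr G$ and $\E(G,N,1)=\irr{G/N'}$.

We use the McKay theorem in the following form (see \cite[Theorem B]{CS} and \cite{R}).

\begin{thm}\label{mckay}
Let $R\nor G$, let $Q$ be a Sylow $s$-subgroup of $R$, and let $X=\norm GQ$. There is an $X$-equivariant bijection $\theta\mapsto\theta^*$ from ${\rm Irr}_{s'}(R)$ onto ${\rm Irr}_{s'}(X\cap R)$ with the following properties. The characters $\theta$ and $\theta^*$ lie over the same character of $\zent G\cap R$. The triples $(G_\theta,R,\theta)$ and $(X_\theta,X\cap R,\theta^*)$ are isomorphic, via the natural isomorphism $G_\theta/R\cong X_\theta/(X\cap R)$.
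\end{thm}

Suppose in addition that $R\leq N\nor G$, and that $\lambda\in\irr Z$ with $Z\leq\zent G\cap R$. A character over $\theta$ belongs to $\E(G,N,R)$ precisely when it lies over an extension of $\theta$ to $N$. So Theorem \ref{mckay} and the Clifford correspondence give
\begin{equation}\label{transfer}
|\E(G,N,R\mid{\rm Irr}_{s'}(R\mid\lambda))|=|\E(X,X\cap N,X\cap R\mid{\rm Irr}_{s'}(X\cap R\mid\lambda))|.
\end{equation}

Theorems A and B will be deduced from the following relative statement.

\begin{thm}\label{main}
Let $M\leq L\leq N$ be normal subgroups of $G$. Let $C/M$ be a Carter subgroup of $N/M$, let $H=\norm GC$, and assume that $N=LC$. Then, for every $\Delta\subseteq\irr M$,
$$|\E(H,C,M\mid\Delta)|\leq|\E(G,N,L\mid\Delta)|.$$
\end{thm}

The proof is by induction on $|G:M|\,|L:M|$, which we call the \textit{size} of the configuration. It will be completed in Section 6. Observe that $G=LH$ by Lemma \ref{basics}(a).

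\begin{proposition}\label{reduction}
If Theorem \ref{main} is false, then it has a counterexample of minimal size in which $M$ is central in $G$, $|\Delta|=1$, and $L/M$ is a nonabelian chief factor of $G$.
\end{proposition}

\begin{proof}
Take a counterexample of minimal size. Only those $\varphi\in\Delta$ that extend to $C$ contribute to the left side. Two such characters are $G$-conjugate only if they are $H$-conjugate, by Lemma \ref{basics}(c) in $G/M$. So we may assume that $\Delta=\{\varphi\}$, where $\varphi$ extends to $C$. Also $L\not\leq C$, since otherwise $G=H$, $N=C$, and the left set is contained in the right one.

Suppose that $G_\varphi<G$. We have $N_\varphi=L_\varphi C$, and minimality gives
$$|\E(H_\varphi,C,M\mid\varphi)|\leq|\E(G_\varphi,N_\varphi,L_\varphi\mid\varphi)|.$$
Induction maps the left set bijectively onto $\E(H,C,M\mid\varphi)$. If $\xi\in\irr{N_\varphi\mid\varphi}$ restricts irreducibly to $L_\varphi$, then $(\xi^N)_L=(\xi_{L_\varphi})^L$ is irreducible. So induction maps the right set injectively into $\E(G,N,L\mid\varphi)$, a contradiction. Thus $\varphi$ is $G$-invariant. By \cite[Theorem 11.28]{Is}, we may assume that $M=Z$ is central and that $\varphi=\lambda$ is linear. Then $C$ is a Carter subgroup of $N$, and the left set consists of the characters of $H$ over $\lambda$ with $C'$ in their kernel.

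If $Z<J<L$ with $J\nor G$, two applications of minimality give
$$|\E(H,C,Z\mid\lambda)|\leq|\E(JH,JC,J\mid\lambda)|\leq|\E(G,N,L\mid\lambda)|.$$
For the second we use Lemma \ref{basics}(b) and the set $\irr{J\mid\lambda}$. Hence $L/Z$ is a chief factor.

Finally, suppose that $L/Z$ is a $p$-group. Since $N/Z$ is not nilpotent, there is a prime $s\neq p$ such that the Sylow $s$-subgroup $Q$ of $C$ does not centralize $L/Z$. As $\cent{L/Z}Q$ is normalized by $LH=G$, it is trivial. Now $R=LQ$ is normal in $G$ and has $Q$ as a Sylow $s$-subgroup. Moreover $\norm GQ=H$ and $H\cap R=ZQ$. Every member of $\E(H,C,Z\mid\lambda)$ lies over linear characters of $C$, so it is counted on the right side of \eqref{transfer}. Characters of $R$ of $s'$-degree restrict irreducibly to $L$, so the set on the left side of \eqref{transfer} is contained in $\E(G,N,L\mid\lambda)$. This is a contradiction.
\end{proof}

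\section{Nonabelian chief factors}

In this section and the next, we keep the hypotheses of Theorem \ref{main}. We assume that $M=Z$ is central and that $L/Z=S_1\times\cdots\times S_n$ is a chief factor of $G$, with nonabelian simple factors $S_i$. We fix $\lambda\in\irr Z$ and put $b=|\E(H,C,Z\mid\lambda)|$.

The group $L$ is the central product of $Z$ and of quasisimple groups $L_i$ covering the $S_i$. These are permuted transitively by $H$. Let $K_i\leq\aut{S_i}$ be the group induced by $\norm C{L_i}$, and let $D_i$ be the preimage of $K_i\cap S_i$ in $L_i$. The nilpotent group
$$E=ZD_1\cdots D_n$$
is normalized by $H$ and contains $C\cap L$.

Write $S=S_1$, $K=K_1$ and $D=K\cap S$, and let $K^+\leq\aut S$ be the group induced by $\norm H{L_1}$. Then $K\nor K^+$, and $K^+$ acts on $L_1$, centralizing $\zent{L_1}$. The following fact is known from \cite{V}; we include the short argument.

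\begin{lemma}
$K$ is a Carter subgroup of $SK$. In particular, $K^+\cap S=D$.
\end{lemma}

\begin{proof}
We may work modulo $Z$. Let $x\in\norm SK$, so that $[x,K]\leq D$. Let $y$ be the product of the conjugates $x^t$, where $t$ runs over a right transversal for $\norm C{S_1}$ in $C$. Then $y$ normalizes $E$ and $[y,C]\leq E$. By Lemma \ref{basics}(a), $y\in EC\cap L=E$. Hence $x\in D$.
\end{proof}

Let $\Lambda$ be the set of $K$-invariant linear characters of $D_1$ that agree with $\lambda$ on $\zent{L_1}$. For $d\in D_1$, let $\bar d$ be its image in $D\leq K^+$. We consider two conditions.

\begin{enumerate}
\item[(I)] For some prime $s$ dividing $|S|$, the group $K$ normalizes a Sylow $s$-subgroup $Q$ of $L_1$, and $\cent QA\cap Q'=\cent QA'$, where $A$ is the Hall $s'$-subgroup of $K$.
\item[(II)] There is a $K^+$-equivariant injection $\nu\mapsto\theta_\nu$ from $\Lambda$ to $\irr{L_1}$ such that each $\theta_\nu$ is afforded by the restriction of a representation $\rho$ of $L_1\rtimes K^+_\nu$ satisfying
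\begin{equation}\label{dagger}
\rho(\bar d)=\nu(d)^{-1}\rho(d)\qquad\text{for all }d\in D_1.
\end{equation}
\end{enumerate}

Taking $d\in\zent{L_1}$ in \eqref{dagger}, we see that $\theta_\nu$ and $\lambda$ lie over the same character of $\zent{L_1}$.

\begin{lemma}\label{diagonal}
Let $s$ be a prime, let $A$ be the Hall $s'$-subgroup of $C$, and let $A_i=\norm A{L_i}$. Let $R_i\leq L_i$ be $s$-subgroups that are permuted by $C$, and assume that $\cent{R_i}{A_i}\cap R_i'=\cent{R_i}{A_i}'$ for all $i$. If $Z_s$ is the Sylow $s$-subgroup of $Z$ and $R=Z_sR_1\cdots R_n$, then $C\cap R'\leq C'$.
\end{lemma}

\begin{proof}
Let $P=Z_s\times R_1\times\cdots\times R_n$. Projection identifies $\cent PA$ with the product of $Z_s$ and the groups $\cent{R_i}{A_i}$, one for each $A$-orbit of indices. Hence $\cent{P'}A=\cent PA'$. Since $R$ is an $A$-equivariant quotient of $P$, coprime action gives $\cent{R'}A=\cent RA'$. Now use Lemma \ref{coprime}.
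\end{proof}

\begin{proposition}\label{propI}
Assume {\rm (I)}, and assume that Theorem \ref{main} holds for configurations of smaller size. Then at least $b$ members of $\E(G,N,L\mid\lambda)$ lie over characters of $L$ of $s'$-degree.
\end{proposition}

\begin{proof}
By (I) and Lemma \ref{diagonal}, $C$ normalizes a Sylow $s$-subgroup $Q$ of $L$ with $C\cap Q'\leq C'$. Let $X=\norm GQ$. By Lemma \ref{basics}(e), $H\leq X$. By Lemma \ref{coprime}, we have $QH=Q^\circ H$, $QC=Q^\circ C$ and $Q^\circ\cap H=Q^\circ\cap C\leq C'$. So every irreducible character of $H/C'$ extends to a character of $QH$ that is trivial on $Q^\circ$, and this extension lies over linear characters of $QC$.

Let $\Delta$ be the set of linear characters of $QZ$ over $\lambda$. We obtain
$$b\leq|\E(QH,QC,QZ\mid\Delta)|\leq|\E(X,X\cap N,X\cap L\mid\Delta)|,$$
where the second inequality is Theorem \ref{main} for $X$ and its normal subgroup $QZ$. Since $|X\cap L:QZ|$ is prime to $s$, every irreducible character of $X\cap L$ over a member of $\Delta$ has $s'$-degree. The result follows from \eqref{transfer} with $R=L$.
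\end{proof}

\begin{proposition}\label{propII}
If {\rm (II)} holds, then $|\E(G,N,L\mid\lambda)|\geq b$.
\end{proposition}

\begin{proof}
Let $s$ be any prime. The Hall $s'$-subgroup of the nilpotent group $K_i$ centralizes $\zent{L_i}$ and the Sylow $s$-subgroup of $D_i/\zent{L_i}$. So it centralizes the Sylow $s$-subgroup of $D_i$. Thus Lemma \ref{diagonal} applies to every Sylow subgroup $R$ of $E$. If $E^\circ$ is the product of the groups $R^\circ$, then $E^\circ$ is normalized by $H$, and Lemma \ref{coprime} gives $E=E^\circ(C\cap L)$ and $E^\circ\cap C\leq C'$.

Let $\nu$ be the restriction to $C\cap L$ of a linear character of $C$ over $\lambda$. It has a unique extension $\tilde\nu$ to $E$ that is trivial on $E^\circ$. Let $\nu_i$ be the restriction of $\tilde\nu$ to $D_i$. It is $K_i$-invariant. Because the map in (II) is equivariant, conjugation by $H$ transports it unambiguously to each $L_i$, and we get characters $\theta_i\in\irr{L_i}$ attached to the $\nu_i$. Let $\theta\in\irr{L\mid\lambda}$ be the character lying over all the $\theta_i$.

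The map $\nu\mapsto\theta$ is injective and $H$-equivariant. As $G=LH$, distinct $H$-orbits of characters $\nu$ give distinct $G$-orbits of characters $\theta$. Also $G_\theta=LJ$, where $J=H_\nu\geq C$. By the Clifford correspondence, it is enough to inject the set of irreducible characters of $J$ over $\nu$ with $C'$ in their kernel into $\E(LJ,N,L\mid\theta)$.

Let $\tilde L=L_1\times\cdots\times L_n$. For a representative $i$ of each $J$-orbit of indices, (II) provides a representation of $L_i\rtimes\norm J{L_i}$. We view it as a representation of $\tilde L\rtimes\norm J{L_i}$ that is trivial on the other factors, and tensor induce it to $\tilde L\rtimes J$. Let $\rho$ be the tensor product of the results over all orbits. Then $\rho$ affords $\theta_1\times\cdots\times\theta_n$ on $\tilde L$. An element $c=zd_1\cdots d_n$ of $C\cap L$, with $z\in Z$ and $d_i\in D_i$, normalizes every $L_i$ and acts on it as $d_i$ does. Hence, viewing $c$ in the complement $J$, equation \eqref{dagger} and the $J$-invariance of $\tilde\nu$ give
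\begin{equation}\label{scalar}
\rho(c)=\tilde\nu(d_1\cdots d_n)^{-1}\rho((d_1,\dots,d_n)).
\end{equation}

Let $\mathcal Y$ be an irreducible representation of $J$ over $\nu$ that is trivial on $C'$. By Gallagher's theorem, $\rho\otimes\mathcal Y$ is an irreducible representation of $\tilde L\rtimes J$, and it determines $\mathcal Y$ up to similarity. The kernel of the multiplication map $\tilde L\rtimes J\to LJ$ consists of the elements $(d_1,\dots,d_n)^{-1}c$ with $d_i\in D_i$ and $c=d_1\cdots d_n\in C\cap L$. Since $\mathcal Y(c)$ is the scalar $\nu(c)$, equation \eqref{scalar} shows that $\rho\otimes\mathcal Y$ is trivial on this kernel. So it defines an irreducible character of $LJ$ over $\theta$. Finally, $\mathcal Y_C$ is a sum of linear representations, so the constituents of this character on $N=LC$ are extensions of $\theta$.
\end{proof}

\section{Almost simple groups}

This section is devoted to the following result.

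\begin{thm}\label{simple}
One of {\rm (I)} and {\rm (II)} holds. If $K\leq S$, then {\rm (I)} holds.
\end{thm}

We are free to conjugate by $\aut S$. Facts on automorphisms and Schur multipliers are taken from \cite[Sections 2.5, 6.1 and 6.3]{GLS}. If $L_1=S$, then $\rho$ exists as in \eqref{dagger} whenever $\theta_\nu$ extends to $SK^+_\nu$ and $\nu$ extends to $K^+_\nu$: we multiply the first extension by the inverse of the second.

By \cite[Theorems 2.4 and 2.5]{M}, every unipotent character of $S$ extends to its inertia group in $\aut S$. Moreover, each of ${}^2G_2(q)$, ${}^3D_4(q)$ and $D_4(q)$ has eight $\aut S$-invariant unipotent characters. We obtain the following criterion.

\begin{lemma}\label{eight}
Let $L_1=S$ be one of these three groups. If $|\Lambda|\leq8$ and every member of $\Lambda$ extends to $K^+$, then {\rm (II)} holds.
\end{lemma}

In case (a) of Theorem \ref{class}, the Sylow $2$-subgroup of $D_1$ is a Sylow subgroup of $L_1$, and it is centralized by the Hall $2'$-subgroup of $K$. So (I) holds. It also holds for ${\rm PSL}_2(3^t)$ in case (c), where the Sylow $3$-subgroups of $L_1$ are abelian.

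For the remaining groups, write $S={\bf O}^{p'}({\bf G}^F)$, where ${\bf G}$ is a simple algebraic group of adjoint type in characteristic $p$ and $F$ is a standard Steinberg endomorphism. Then $\aut S={\bf G}^F\rtimes\Sigma_0$, where $\Sigma_0$ is the group of standard field and graph automorphisms. Let $\sigma$ be the Frobenius endomorphism $x\mapsto x^p$. We denote standard graph automorphisms of orders $2$ and $3$ by $\gamma$ and $\tau$.

\begin{lemma}
In case {\rm (d)} of Theorem \ref{class}, condition {\rm (II)} holds.
\end{lemma}

\begin{proof}
We have ${\rm Out}(S)=C_2^2\rtimes(\langle\sigma\rangle\times\mathfrak S_3)$. The nilpotent group $SK/S$ has a Sylow $3$-subgroup that may be conjugated into $\langle\sigma,\tau\rangle$, and then it contains an element $\tau^{\pm1}\sigma^j$. The centralizer of this element in ${\rm Out}(S)$ is $\langle\sigma,\tau\rangle$. So we may assume that $SK=S\rtimes\Sigma$ with $\Sigma\leq\langle\sigma,\tau\rangle$. Since $\Sigma$ acts without fixed points on the Schur multiplier $C_2^2$, we have $L_1=S$.

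Write $q=p^t$ and $q_1=p^{t_2}$, where $t_2$ is the $2$-part of $t$. The subgroup $G_2(q_1)$ of $S$ is centralized by $\mathfrak S_3$ and by the Hall $2'$-subgroup $A$ of $\Sigma$. A Sylow $2$-subgroup $P$ of $G_2(q_1)$ is an extension of the $2$-part $P_0$ of a torus of order $(q_1\mp1)^2$ by the subgroup of the Weyl group generated by $-1$ and a reflection. Here $|P_0:[P_0,P]|=2$, so $|P:P'|\leq8$.

We may choose $P$ so that $\sigma$ normalizes it and acts trivially on $P/P'$. This is clear if $q_1=p$. Otherwise $q_1\equiv1\pmod4$, and we take the split torus and Weyl representatives defined over $\F_p$.

The group $\cent SA$ is $G_2(q_0)$ or ${}^3D_4(q_0)$, where $q_0$ is an odd power of $q_1$. So $P$ is a Sylow $2$-subgroup of $\cent SA$, and it is self-normalizing there by \cite{K}. The normalizer of the nilpotent group $P\Sigma$ in $S\Sigma$ normalizes both $A$ and $P$, and therefore equals $P\Sigma$. By Theorem \ref{conj}, we may assume that $K=P\Sigma$, so that $D=P$. Since the normalizer of $\Sigma$ in ${\rm Out}(S)$ lies in $\Sigma_0$, we have $K^+\leq P\rtimes\Sigma_0$. Every linear character of $P$ extends to this group, and Lemma \ref{eight} applies.
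\end{proof}

From now on, $K$ normalizes a Sylow $p$-subgroup $U$ of $S$, and either $p=2$ or $S$ is a Ree group. We have $\norm{\aut S}U=U\rtimes Y_0$, where $Y_0=T\rtimes\Sigma_0$ and $T$ is a maximally split torus of ${\bf G}^F$. Let $Y=Y_0\cap SK$, and let $\Sigma$ be the projection of $Y$ to $\Sigma_0$. It is nilpotent, being a quotient of $SK/S$.

Let $K_Y$ be a Carter subgroup of the solvable group $Y$, and let $A$ be its Hall $p'$-subgroup. If $uy$ normalizes $\cent UAK_Y$, with $u\in U$ and $y\in Y_0$, then $y$ normalizes $K_Y$ and $u\in\cent UA$. Thus $\cent UAK_Y$ is a Carter subgroup of $UY$. Since $K^+$ normalizes $U$ by Lemma \ref{basics}(e), we may assume that
\begin{equation}\label{shape}
K=\cent UA\rtimes K_Y,\qquad K^+=\cent UA\rtimes(K^+\cap Y_0),\qquad K^+\cap Y_0\leq\norm{Y_0}{K_Y}.
\end{equation}
The $p'$-group $\cent{T\cap S}\Sigma$ is central in $Y$. It therefore lies in $\zent A$, and so
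\begin{equation}\label{centre}
\cent{T\cap S}\Sigma\leq\zent K.
\end{equation}
We shall also use that the additive group of a finite field of characteristic $p$ has exactly $p$ linear characters fixed by $\sigma$.

\begin{lemma}
If $S={}^2G_2(q)$, then $K\not\leq S$ and {\rm (II)} holds.
\end{lemma}

\begin{proof}
Here $L_1=S$, and $T\cong\F_q^\times$ is inverted by an element of $S$. By \eqref{centre} and Lemma \ref{basics}(d), $\cent T\Sigma$ is generated by the involution $i$ of $T$. Hence $\Sigma=\Sigma_0$, $K^+=K$ and $K_Y=\langle i\rangle\times\Sigma$. Since $\cent Ui$ is the additive group of $\F_q$, the group $D$ is the product of $\langle i\rangle$ and the additive group of a subfield. So $|\Lambda|=6$. As $K/D$ is cyclic, Lemma \ref{eight} applies.
\end{proof}

Now let $p=2$. For a subgroup $B$ of $\Sigma_0$, let $\tilde B$ be the group of standard bijective endomorphisms of ${\bf G}$ and their inverses that commute with $F$ and induce elements of $B$. It contains $F$. Note that $\cent T\Sigma$ is the group of fixed points of $\tilde\Sigma$ in the maximal torus ${\bf T}\geq T$. We use the simple roots as coordinates on ${\bf T}$.

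\begin{lemma}\label{torus}
Either $\cent T\Sigma=1$, or ${\bf G}$ has type $A_2$ and $\tilde\Sigma=\langle\sigma\gamma\rangle$.
\end{lemma}

\begin{proof}
Let $w$ be an involution of the Weyl group that commutes with $\tilde\Sigma$. It is represented in $S$. For $u\in\cent T\Sigma$, the element $u^{-1}u^w$ lies in $\cent{T\cap S}\Sigma$, has odd order, and is inverted by $w$. By \eqref{centre} and Lemma \ref{basics}(d), it is trivial. So $w$ centralizes $\cent T\Sigma$. If the Weyl group contains $-1$, we are done.

Otherwise ${\bf G}$ has type $A_l$ with $l\geq2$, $D_{2l+1}$ or $E_6$, and $\tilde\Sigma\leq\langle\sigma\rangle\times\langle\gamma\rangle$. Write $\tilde\Sigma\cap\langle\sigma\rangle=\langle\sigma^j\rangle$. If the rank is at least $3$, choose a simple root $\alpha$ orthogonal to $\gamma(\alpha)$. Then $w=s_\alpha s_{\gamma(\alpha)}$ inverts the $\alpha$-coordinate, and this coordinate takes every value of $\F_{2^j}^\times$ on $\cent T\Sigma$. Hence $j=1$ and $\cent T\Sigma\leq{\bf T}^\sigma=1$.

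In type $A_2$ we take the longest element, which maps $(x,y)$ to $(y^{-1},x^{-1})$. If $\tilde\Sigma$ is $\langle\sigma^j\rangle$ or $\langle\sigma^j,\gamma\rangle$, it fixes $(x,x)$ for all $x\in\F_{2^j}^\times$, and again $j=1$. If $\tilde\Sigma=\langle\sigma^k\gamma\rangle$, it fixes $(x,x^{2^k})$ for all $x\in\F_{4^k}^\times$. Then $4^k-1$ divides $2^k+1$, so $k=1$.
\end{proof}

If $\cent T\Sigma=1$, then $K_Y\cap T=1$, and both $K_Y$ and $\Sigma$ are Carter subgroups of $T\Sigma$. After conjugating by $T$, we may then assume that $K_Y=\Sigma$.

\begin{lemma}\label{standard}
Suppose that $K_Y=\Sigma$. Then {\rm (I)} holds, or else $K\not\leq S$ and {\rm (II)} holds.
\end{lemma}

\begin{proof}
We have $D=\cent UA$. If $A=1$, then $U\leq K$ and (I) holds, so assume that $A\neq1$. The only groups in characteristic $2$ with an exceptional multiplier for which $\Sigma_0$ is not a $2$-group are ${}^2B_2(8)$ and $D_4(2)$. In both, $A$ acts without fixed points on the multiplier. Hence $|\zent{L_1}|$ is odd. We distinguish three cases.

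\medskip
\textbf{(1)} \textit{The diagram is simply laced, and $\tilde\Sigma$ induces no symmetry of order $3$.}

Here $\tilde A$ contains no element of order $2$, so it is generated by a Steinberg endomorphism $F_1$. Thus $D$ is a Sylow $2$-subgroup of ${\bf G}^{F_1}$. Let ${\bf V}$ be the product of the root subgroups for the positive roots that are not simple. For simply laced diagrams, $D'={\bf V}^{F_1}$ by \cite[Lemma 7]{H}. Since $U'\leq{\bf V}$, we get $D\cap U'=D'$. This is (I).

\medskip
In the other two cases $L_1=S$, and $\cent T\Sigma=1$ by Lemma \ref{torus}. So $K^+\leq D\rtimes\Sigma_0$ by \eqref{shape}.

\medskip
\textbf{(2)} \textit{${\bf G}$ has type $D_4$, and $\tilde\Sigma$ induces a symmetry of order $3$.}

Since $\Sigma$ is nilpotent and $\tilde\Sigma$ centralizes $F$, we have $\tilde\Sigma\leq\langle\sigma,\tau\rangle$. Equality holds because $\cent T\Sigma=1$. Hence $\tilde A=\langle\sigma^e,\tau\rangle$ for a power $e$ of $2$, and $D$ is a Sylow $2$-subgroup of $G_2(2^e)$. If $e=1$, then $|D:D'|=8$. If $e>1$, then $D/D'\cong\F_{2^e}^2$ by \cite[Lemma 7]{H}, and $|\Lambda|=4$. The graph automorphisms centralize $D$, so all members of $\Lambda$ are $\Sigma_0$-invariant and extend to $K^+$. Lemma \ref{eight} applies.

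\medskip
\textbf{(3)} \textit{The diagram is not simply laced.}

Now $S={\bf G}^F$ and $\tilde\Sigma_0=\langle\sigma_0\rangle$, where $\sigma_0=\sigma$ or $\sigma_0^2=\sigma$. Since $\cent T\Sigma=1$, we have $\tilde\Sigma=\langle F_0\rangle$ with $F_0\in\{\sigma,\sigma_0\}$. Also $\tilde A=\langle F_1\rangle$, where $F_1=F_0^e$ for a power $e$ of $2$. So $D$ is a Sylow $2$-subgroup of $S_0={\bf G}^{F_1}$.

Let $\delta\in\{F_0,\sigma_0\}$, regarded as an automorphism of $S_0$ of $2$-power order. Since ${\bf T}^\delta=1$, the group $D\rtimes\langle\delta\rangle$ is a self-normalizing Sylow $2$-subgroup of $S_0\rtimes\langle\delta\rangle$. Apply the McKay equality to $S_0\rtimes\langle\delta\rangle$ and divide by the order of $\delta$. We find that $\delta$ fixes as many linear characters of $D$ as irreducible characters of $S_0$ of odd degree. On the other hand, by Shintani descent \cite{DM}, $\delta$ fixes exactly $k({\bf G}^\delta)$ irreducible characters of ${\bf G}^{\delta^m}$ for every $m\geq1$. So it fixes the same number of irreducible characters in $S_0$ and in $S$.

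On sets of $F_0$-invariant characters, $\sigma_0$ acts as a permutation of order at most $2$. Such a permutation is determined by the size of the set and the number of its fixed points. The counts above therefore give a $\sigma_0$-equivariant injection $\Lambda\to\irr S$. Since $K^+/D$ is cyclic, the required extensions exist, and (II) holds.
\end{proof}

It remains to treat the exception in Lemma \ref{torus}.

\begin{lemma}
Suppose that ${\bf G}$ has type $A_2$ and $\tilde\Sigma=\langle\sigma\gamma\rangle$. Then $K\not\leq S$, and {\rm (I)} or {\rm (II)} holds.
\end{lemma}

\begin{proof}
Write $F=(\sigma\gamma)^m$. Then $S={\rm PSL}_3^\epsilon(q)$ with $q=2^m$ and $\epsilon=(-1)^m$, and $\Sigma$ has order $m\geq2$. The endomorphism $\sigma\gamma$ maps $(x,y)$ to $(y^2,x^2)$.

Let $T_+$ be the Sylow $3$-subgroup of the cyclic group $\{(x,x^{-1}):x^{q-\epsilon}=1\}$. Decomposing the Sylow $3$-subgroup of $T$ under $\gamma$, we get a $\Sigma$-invariant decomposition $T=T_+\times T_1$. As $\cent T\Sigma\leq T_+$, the cyclic group $\Sigma$ has no fixed points on $T_1$. It centralizes $T/(T\cap S)$, which has order $3$, so $T_1=[T_1,\Sigma]\leq S$. The group $T_+\Sigma$ is nilpotent, and we may therefore take $K_Y=Y\cap T_+\Sigma$. If $K_Y\cap T_+=1$, then $|T_+|=3$, so $3\nmid m$ and $K_Y=\Sigma$. In that case Lemma \ref{standard} applies.

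Assume that $K_Y\cap T_+\neq1$. This group centralizes $\zent U$ and has no fixed points on $U/\zent U$. Hence $\cent UA\leq\zent U$ is the additive group of a subfield of $\F_q$, and it has exactly two $K$-invariant linear characters. Both are $K^+$-invariant, and by \eqref{shape} each such character $\eta$ has an extension $\hat\eta$ to $K^+$ that is trivial on $K^+\cap Y_0$.

The group $L_1$ is a quotient of ${\rm SL}_3^\epsilon(q)$. (If $q=4$, then $K$ contains a diagonal automorphism of order $3$, which has no fixed points on the $2$-part of the multiplier.) The preimage of $D$ in ${\rm SL}_3^\epsilon(q)$ is the product of $\cent UA$ and the Sylow $3$-subgroup of $\{{\rm diag}(x,x^{-2},x):x^{q-\epsilon}=1\}$. On the latter, $\sigma\gamma$ acts by $x\mapsto x^{-2}$.

Let $G_0={\rm GL}_3^\epsilon(q)$, and let $M_0\cong{\rm GL}_2^\epsilon(q)\times{\rm GL}_1^\epsilon(q)$ be the Levi subgroup in which the second factor is the middle matrix entry. Let $\mu$ run over the three linear characters of $M_0$ of order dividing $3$ that are trivial on the first factor. By the previous paragraph, each $\nu\in\Lambda$ is uniquely the product of the restriction of some $\mu$ and one of the two characters $\eta$.

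We attach to $\nu$ a character $\tilde\theta$ of $G_0$. If $\mu=1$, it is the trivial or the Steinberg character, according as $\eta=1$ or not. If $\mu\neq1$, it is $\pm R_{M_0}^{G_0}(\mu)$ or $\pm R_{M_0}^{G_0}(\mu\,{\rm St}_{M_0})$ respectively. The last two are irreducible, of degrees $q^2+\epsilon q+1$ and $q(q^2+\epsilon q+1)$. Their semisimple labels have eigenvalues $1,1,\omega$, where $\omega$ is a primitive cube root of unity determined by $\mu$. No nontrivial scalar multiple of such a label has eigenvalues $1,1,\omega^{\pm1}$. Hence the six characters $\tilde\theta$ restrict to distinct irreducible characters of ${\rm SL}_3^\epsilon(q)$. In every case $\tilde\theta$ and $\mu$ lie over the same character of $\zent{G_0}$. So the restriction of $\tilde\theta$ is a character $\theta_\nu$ of $L_1$.

By \eqref{shape}, $K^+$ lies in the image of $M_0\rtimes\Sigma_0$. The group $\Sigma_0$ permutes the characters $\tilde\theta$ as it permutes the $\mu$, so $\nu\mapsto\theta_\nu$ is $K^+$-equivariant. The stabilizer $\Sigma_\mu$ of $\mu$ in $\Sigma_0$ is the cyclic group $\Sigma$ if $\mu\neq1$. Therefore, in all cases, $\tilde\theta$ is afforded by a representation $\Theta$ of $G_0\rtimes\Sigma_\mu$. Extend $\mu$ to a linear character $\hat\mu$ of $M_0\rtimes\Sigma_\mu$. For $k\in K^+_\nu$, choose a preimage $\hat k\in M_0\rtimes\Sigma_\mu$ and put
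$$\rho(k)=\hat\mu(\hat k)^{-1}\hat\eta(k)^{-1}\Theta(\hat k).$$
This does not depend on $\hat k$, because $\Theta$ and $\hat\mu$ agree on $\zent{G_0}$. Together with $\Theta$ on $L_1$, it defines a representation of $L_1\rtimes K^+_\nu$ satisfying \eqref{dagger}.
\end{proof}

All the cases of Theorem \ref{class} have been covered, and (II) was needed only when $K\not\leq S$. This proves Theorem \ref{simple}.

\section{Theorems A and B}

\begin{proof}[Proof of Theorem \ref{main}]
If the theorem is false, take a counterexample as in Proposition \ref{reduction}. By Theorem \ref{simple}, one of Propositions \ref{propI} and \ref{propII} applies to it, and we have a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem B]
Let $H=\norm GC$. Theorem \ref{main} with $M=1$ and $L=N$ gives $k(H/C')\leq k(G)$. Equality is clear if $N$ is abelian.

Conversely, assume equality. We show by induction on $|G|$ that $N$ is abelian. We may suppose that $N>1$. Let $L\leq N$ be a minimal normal subgroup of $G$. Theorem \ref{main} gives
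$$k(H/C')\leq|\E(LH,LC,L)|\leq k(G).$$
The second inequality is the sum of two inequalities, for $\Delta=\{1_L\}$ and for $\Delta=\irr L\setminus\{1_L\}$. Both must be equalities. The one for $1_L$ reads $k(LH/LC')=k(G/L)$, so $N/L$ is abelian by induction. Hence $N=LC$, $G=LH$ and $\E(G,N,L)=\irr G$. In other words, every irreducible character of $N$ restricts irreducibly to $L$. If $L$ is abelian, then so is $N$.

Suppose that $L$ is nonabelian, and use the notation of Section 4 with $Z=1$. The group $C$ fixes every irreducible character of $L$. So it normalizes $S$ and fixes all its classes. By \cite[Theorem C]{FS}, a class-preserving automorphism of a simple group is inner, and thus $K\leq S$. By Theorem \ref{simple} and Proposition \ref{propI}, at least $k(H/C')=k(G)$ irreducible characters of $G$ lie over characters of $L$ of $s'$-degree, for some prime $s$ dividing $|L|$. Then no irreducible character of $L$ has degree divisible by $s$. This contradicts the It\^o--Michler theorem.
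\end{proof}

\begin{proof}[Proof of Theorem A]
Part (a) is the case $N=G$ of Theorem B. For (b), we may assume that $N_r=G$. Put $N_0=1$ and $\Delta_0=\{1_{N_0}\}$. Let $\Delta_i$ be the set of characters in $\irr{N_i}$ that extend to $N_iC$ and lie over a member of $\Delta_{i-1}$. Write $\E_i=\E(N_iC,N_iC,N_i\mid\Delta_i)$, which is the set of extensions to $N_iC$ of members of $\Delta_i$. We also have $\E_i=\E(N_iC,N_iC,N_i\mid\Delta_{i-1})$ for $i\geq1$. So Theorem \ref{main}, applied to $N_iC$ with $M=N_{i-1}$ and $L=N_i$, gives $|\E_{i-1}|\leq|\E_i|$. Therefore
$$|C:C'|=|\E_0|\leq|\E_r|=|\Delta_r|.$$
The members of $\Delta_r$ have the required property, the uniqueness following from Lemma \ref{basics}(c).
\end{proof}

\section{Theorem C}

In this section $G$ is solvable and $C$ is a Carter subgroup of $G$. For $N\nor G$, we say that $\theta\in\irr N$ is \textit{good} if it extends to $NC$. By Lemma \ref{basics}(c), a $G$-orbit on $\irr N$ contains at most one good character. If it contains one, we call the orbit good.

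\begin{lemma}\label{count}
Let $N/M$ be a chief factor of $G$, and assume that $C$ centralizes $(C\cap N)M/M$. For $\varphi\in\irr M$, let $e(\varphi)$ be the number of good orbits on $\irr N$ that lie over the orbit of $\varphi$. Then the orbit of $\varphi$ is good if and only if $e(\varphi)=e(1_M)$. Moreover,
$$e(1_M)=|(C\cap N)C':(C\cap M)C'|.$$
\end{lemma}

\begin{proof}
Let $J=(C\cap N)M$ and $B=MC$. Then $J\nor NC$, $N/J$ is abelian, and $N\cap B=J$. By \cite[Theorem 3.1]{I22} (see also \cite[Theorem 3.4]{FGS}), lying over is a bijection between the $C$-invariant irreducible characters of $N$ and those of $J$. It matches the characters that extend to $NC$ with those that extend to $B$. So $e(\varphi)$ is the number of $\xi\in\irr J$ that extend to $B$ and lie over a $G$-conjugate of $\varphi$.

Let $\Omega$ be the group of characters of $J/M$ that extend to $B$. Then $e(1_M)=|\Omega|$, which is the stated index. Suppose that some $\xi$ as above exists. We may assume that it lies over $\varphi$. By Lemma \ref{basics}(c), $C$ stabilizes only one $N$-orbit of conjugates of $\varphi$, and only one $J$-orbit inside it. Hence all the characters being counted lie over $\varphi$, and they have the form $\xi\mu$ with $\mu\in\irr{J/M}$.

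By hypothesis, each $\mu$ is $B$-invariant. The cohomology class of $\xi\mu$ in $H^2(B/J,\mathbb C^\times)$ is the product of those of $\xi$ and $\mu$. So $\xi\mu$ extends to $B$ if and only if $\mu\in\Omega$. In particular, $\Omega$ contains the stabilizer $\{\mu:\xi\mu=\xi\}$, which has order $[\xi_M,\xi_M]$. Therefore
$$e(\varphi)=|\Omega|/[\xi_M,\xi_M].$$
If $e(\varphi)=|\Omega|$, then $\xi_M=\varphi$ and $\varphi$ is good. Conversely, if $\varphi$ is good, we can take for $\xi$ the restriction to $J$ of an extension of $\varphi$ to $B$.
\end{proof}

\begin{proof}[Proof of Theorem C]
An isomorphism of character tables matches the normal subgroups of $G$ and $G^*$ and preserves their orders. In particular it preserves $p$-lengths. It also preserves the inner products $[\chi_N,\psi_N]$. Hence it matches the $G$-orbits on $\irr N$ with the $G^*$-orbits on $\irr{N^*}$, compatibly with the relation of lying over.

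Fix a chief series $1=N_0<\cdots<N_r=G$. Lemma \ref{count} applies to each of its factors. Indeed, let $N/M$ be a factor of $p$-power order. The Hall $p'$-subgroup of $C$ centralizes $(C\cap N)M/M$. The Sylow $p$-subgroup of $C$ does so too, if it is abelian or if $G$ has $p$-length at most $1$. The same holds in $G^*$. All orbits on $\irr{N_r}$ are good. By Lemma \ref{count} and downward induction on $i$, the good orbits on $\irr{N_i}$ correspond to those on $\irr{N_i^*}$.

Let $\mathcal H$ be the set of $\chi\in\irr G$ that lie over a good orbit of every $N_i$. We have just seen that the isomorphism maps $\mathcal H$ onto the analogous set for $G^*$. Every head character belongs to $\mathcal H$, by \cite[Theorems 5.3 and 5.4]{FGS}. By Lemma \ref{count},
$$|\mathcal H|=\prod_{i=1}^r|(C\cap N_i)C':(C\cap N_{i-1})C'|=|C:C'|,$$
which is the number of head characters. So $\mathcal H$ is the set of head characters of $G$, and likewise for $G^*$.
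\end{proof}

\end{document}
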